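\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=.9in]{geometry}
\usepackage{setspace}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gb}{\bar{\mathcal{G}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dl}{\underline{\delta}}
\newcommand{\du}{\overline{\delta}}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\textbf{Sharp Bounds on Treatment Effects in Staggered Adoption Designs with Approximate Interactive Fixed Effects}}
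\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Callaway and Tsyawo (2023) use variation in treatment timing to identify group-time average treatment effects in short panels. They require an exact model with $R$ interactive fixed effects, along with two rank conditions. This paper drops the rank conditions and allows any number of omitted factors, each weaker than a level $\delta$. We characterize the sharp identified set of every weighted combination of group-time effects, for every $R$ and $\delta>0$. Three thresholds, each a singular value of a matrix of pre-treatment contrasts, determine when the model is refuted, when the joint identified set is convex, and when the bounds are finite. In the convex range the sharp bounds solve a semidefinite program, and they have a closed form for on-impact effects. In the rest of the finite range they are given by an explicit recursion, and computing them is NP-hard. The identification theorem of Callaway and Tsyawo is the limit $\delta\downarrow0$. If either of their rank conditions fails, arbitrarily weak omitted factors make the identified set unbounded. We also give confidence sets that are uniformly valid without rank conditions.
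\end{abstract}

\onehalfspacing

\section{Introduction}

When units adopt a policy at different dates, the late adopters show how outcomes evolve without it. What this reveals about the early adopters depends on the model for untreated potential outcomes. A leading alternative to parallel trends is the interactive fixed effects model
\begin{align}\label{eqn:ife}
Y_{it}(0)=\theta_t+\eta_i+\lambda_i'F_t+e_{it},\qquad \lambda_i,F_t\in\mathbb{R}^R,
\end{align}
in which the unobserved characteristics $\lambda_i$ have effects that change over time. \citet{ct}, henceforth CT, show that the adoption groups themselves can serve as instruments in this model. Their main result (their Theorem 1) point identifies the average effect for group $g$ in period $t$ with a fixed number of periods. It requires the factors to have full rank before period $g$, and the mean loadings to have full rank among the groups still untreated in period $t$.

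That result takes \eqref{eqn:ife} literally: once $R$ factors are removed, no difference in trends between groups may remain. Usually, however, a small number of factors is only an approximation. Further factors may be present, outcomes may be nonlinear in the heterogeneity, or adoption may respond to transitory shocks. Each of these gives $e_{it}$ a mean that varies across groups, and the identification argument then no longer applies.

In this paper we only assume that the between-group standard deviation of the changes in $e_{it}$ is less than $\delta$ in every direction. Thus $\delta$ bounds the strength of the strongest omitted factor, and the number of omitted factors is unrestricted. We impose no rank condition. Our results cover each group-time effect and every weighted combination of them, including event study parameters.

Theorem \ref{thm:main} gives two thresholds $\dl$ and $\du$. The model is refuted exactly when $\delta\le\dl$. For $\dl<\delta<\du$ the sharp identified set is a bounded interval, which we describe by an explicit recursion. For $\delta$ above both thresholds it is unbounded in both directions, and no choice of nonzero weights makes the unbounded components cancel. Corollary \ref{cor:exact} recovers point identification under the conditions of CT and adds a converse: their rank conditions are necessary for any finite bound to survive a small amount of misspecification.

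One would like the bounds to solve a convex program whenever they are finite. Theorem \ref{thm:convex} shows that the joint identified set is convex exactly up to a third threshold $\delta^c\le\du$, and represents it by linear matrix inequalities. Theorem \ref{thm:hard} shows that between $\delta^c$ and $\du$ the bounds are NP-hard to compute, even for a single group-time effect when $R$ may be large. Theorem \ref{thm:inference} provides inference.

\subsubsection*{Related Work}

The closest work is CT. \citet{as} study the same exact model under affine spanning conditions and construct an estimator that is asymptotically equivalent to an oracle regression. \citet{lr} allow general patterns of missing outcomes. \citet{ck} and \citet{ikm} obtain identification in short panels from covariates or from restrictions on serial dependence. These papers point identify effects under an exact factor structure.

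Our approach follows \citet{mp} and \citet{rr} in bounding a violation of an identifying assumption. They bound violations of parallel trends, which corresponds to $R=0$. \citet{fr} develop a sensitivity analysis for synthetic controls. \citet{liu} assumes that the trend of the treated group is exactly an affine combination of comparison trends. She shows that the identified set is then a point or the real line, observes that point identification is fragile, and obtains finite bounds from convex weights. \citet{awz} and \citet{alex} build bias-aware confidence intervals from bounds on the error of a preliminary estimate. Our notion of an approximate factor structure is in the spirit of \citet{cr}, and $\dl$ is a falsification point in the sense of \citet{mpo}. We are not aware of an earlier sharp identified set for treatment effects under such a structure.

The proofs use ideas from matrix completion. Lemmas \ref{lem:schur} and \ref{lem:step} are finite-dimensional forms of the completion theorem of \citet{parrott} and \citet{dkw} and of its indefinite version \citep{acg}. In matrix terms, the threshold $\dl$ and the extension argument behind Proposition \ref{prop:joint} are known from \citet{grsw} and \citet{asx}. Our recursion is a Schur parametrization of the kind studied by \citet{const} and \citet{dv}. Uniqueness of exact low-rank completions for staircase patterns is treated by \citet{kw} and \citet{wang}. We prove the versions that we need. To our knowledge, the reduction of the econometric problem to this form, the boundedness criterion for arbitrary weights, the convexity threshold, and the hardness result are new.

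\section{Identification}

\paragraph{Notation}
There are $n$ units and $\T$ periods, with $\T$ fixed. The group $G_i$ is the first period in which unit $i$ is treated, and $G_i=\infty$ for units that are never treated. The support of $G$ is $\G\subseteq\{2,\ldots,\T,\infty\}$. It contains $\infty$, and $\Gb:=\G\setminus\{\infty\}$ is nonempty. Let $p_g:=\P(G=g)$. Potential outcomes are $Y_{it}(g)$, the untreated potential outcome is $Y_{it}(0)$, and we observe $Y_{it}=Y_{it}(G_i)$. We write $\Delta Y$ for the vector of the $\T-1$ first differences, and similarly for other variables. The first three assumptions are those of CT.

\begin{assumption}[Staggered Adoption]\label{ass:stag}
Unit $i$ is treated in period $t$ if and only if $t\ge G_i$.
\end{assumption}
\begin{assumption}[No Anticipation]\label{ass:na}
$Y_{it}=Y_{it}(0)$ whenever $t<G_i$.
\end{assumption}
\begin{assumption}[Sampling]\label{ass:iid}
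The vectors $(Y_{i1},\ldots,Y_{i\T},G_i)$ are iid, and outcomes are integrable.
\end{assumption}

For a matrix $H$, $\sigma_k(H)$ is the $k$th largest singular value and $\|H\|:=\sigma_1(H)$. We set $\sigma_0(H):=\infty$, and $\sigma_k(H):=0$ if $H$ has fewer than $k$ rows or columns. The symbols $\prec$ and $\preceq$ refer to the positive semidefinite order, and $\iota$ is a vector of ones.

\subsection{Parameters of Interest}

Let $\Sc:=\{(g,t):g\in\Gb,\ g\le t\le\T\}$ be the set of post-treatment cells. Following \citet{cs}, define
\[
ATT(g,t):=\E[Y_t(g)-Y_t(0)\mid G=g],\qquad (g,t)\in\Sc,
\]
and stack these in the vector $ATT$. We study $w'ATT$ for an arbitrary nonzero $w\in\mathbb{R}^{\Sc}$ that is known or identified. This covers single cells, event study parameters, overall averages, and contrasts.

A cell $(g',t')\in\Sc$ \emph{precedes} $(g,t)$ if $g\le g'\le t'\le t$. A set $\D\subseteq\Sc$ is a \emph{lower set} if it contains every cell that precedes one of its members. We write $\D(w)$ for the smallest lower set containing the cells on which $w$ is nonzero.

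\subsection{Bounding Group-Time Average Treatment Effects}

Fix $R\in\{0,\ldots,\T-1\}$ and $\delta>0$.

\begin{assumption}[Approximate Interactive Fixed Effects]\label{ass:approx}
Equation \eqref{eqn:ife} holds with nonrandom $\theta_t,F_t$ and integrable $\eta,\lambda,e$, and
\[
\Var\big(\E[\Delta e\mid G]\big)\prec\delta^2I.
\]
\end{assumption}

By the \emph{exact model} we mean the model of CT, in which $\E[e_t\mid\eta,\lambda,G]=0$. It satisfies Assumption \ref{ass:approx} for every $\delta>0$. The \emph{identified set} $\I_\delta\subseteq\mathbb{R}^{\Sc}$ consists of the values of $ATT$ in all data generating processes that satisfy Assumptions \ref{ass:stag}--\ref{ass:approx} and produce the distribution of the observed data. We write $\I_\delta(\D)$ for its projection onto the cells in $\D$, and
\[
\Theta_\delta(w):=\{w'\tau:\tau\in\I_\delta\}
\]
for the identified set of $w'ATT$.

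The analysis rests on one matrix. For $g\in\Gb$, let $h_g:=\P(G=g\mid G\ge g)$ and $c_g:=\sqrt{\P(G\ge g)h_g(1-h_g)}$. Let $X$ have rows $g\in\Gb$, in increasing order, columns $t=2,\ldots,\T$, and entries
\[
X_{gt}:=c_g\big(\E[\Delta Y_t(0)\mid G=g]-\E[\Delta Y_t(0)\mid G>g]\big).
\]
For $t<g$, this entry is a rescaled pre-treatment difference-in-differences and is \emph{known} from the data. The remaining entries, indexed by $\Sc$, are \emph{unknown}.

\begin{proposition}\label{prop:reduce}
Under Assumptions \ref{ass:stag}--\ref{ass:iid}, $X'X=\Var(\E[\Delta Y(0)\mid G])$ and
\begin{align}\label{eqn:att}
ATT(g,t)={}&\E[Y_t-Y_{g-1}\mid G=g]-\E[Y_t-Y_{g-1}\mid G=\infty]\nonumber\\
&-\sum_{s=g}^{t}\Big(\frac{X_{gs}}{c_g}+\sum_{g'\in\Gb,\,g'>g}\frac{h_{g'}X_{g's}}{c_{g'}}\Big).
\end{align}
For each lower set $\D$, \eqref{eqn:att} is an affine bijection between the entries of $X$ in $\D$ and the effects in $\D$. If $X(\tau)$ denotes the matrix corresponding to $ATT=\tau$, then
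\[
\I_\delta=\{\tau:\sigma_{R+1}(X(\tau))<\delta\}.
\]
\end{proposition}

We therefore describe identified sets in terms of the unknown entries of $X$.

\subsubsection{Baseline Case with One Interactive Fixed Effect}

Take the leading example of CT, with $R=1$, $\T=4$, and $\G=\{3,4,\infty\}$. Here
\[
X=\begin{pmatrix}a&x&?\\ d&b&?\end{pmatrix},\qquad
ATT(3,3)=\E[\Delta Y_3\mid G=3]-\E[\Delta Y_3\mid G>3]-\frac{x}{c_3},
\]
where $a,b,d$ are known. In the exact model $X$ has rank at most one, so $x=ab/d$ if $d\ne0$. This is the estimand of CT. For $\delta\ne|d|$, put
\[
m:=\frac{abd}{d^2-\delta^2},\qquad r^2:=\frac{\delta^2(d^2+a^2-\delta^2)(d^2+b^2-\delta^2)}{(d^2-\delta^2)^2}.
\]
Proposition \ref{prop:joint} and Lemma \ref{lem:schur} below show that the identified set for $x$ is
\[
\begin{cases}
\{x:(x-m)^2<r^2\}&\text{if }\delta^2<d^2,\\
\{x:(x-m)^2>r^2\}&\text{if }d^2<\delta^2\le d^2+\min\{a^2,b^2\},\\
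\mathbb{R}&\text{if }\delta^2>d^2+\min\{a^2,b^2\}.
\end{cases}
\]
The bounds are finite when the pre-treatment difference in trends between the two comparison groups is stronger than any omitted factor. The midpoint $m$ is not $ab/d$ in general, but the interval shrinks to $ab/d$ as $\delta\downarrow0$.

\subsubsection{General Case}

For integers $g$ and $t$, let $X[g,t]$ be the submatrix of $X$ with rows $g'\ge g$ and columns $t'\le t$. It may be empty. All entries of $X[t+1,t]$ are known. Define
\begin{align}\label{eqn:thresholds}
\dl:=\max_{2\le t\le\T}\sigma_{R+1}\big(X[t+1,t]\big),\qquad
\kappa(g,t):=\sigma_R\big(X[t+1,g-1]\big).
\end{align}
The number $\kappa(g,t)$ is the strength of the $R$th factor before period $g$, among the groups still untreated in period $t$. For a nonempty lower set $\D$, define
\[
\delta^c(\D):=\min_{(g,t)\in\D}\kappa(g,t)\ \le\ \du(\D):=\min_{(s,s)\in\D}\kappa(s,s).
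\]
All of these quantities are identified. The next result holds for every $\delta$. It shows that cells outside a lower set impose no further restriction on the cells inside it.

\begin{proposition}\label{prop:joint}
If $\delta\le\dl$, then $\I_\delta$ is empty. If $\delta>\dl$, then $\I_\delta$ is nonempty, and for every lower set $\D$ the set $\I_\delta(\D)$ is described by
\[
\sigma_{R+1}\big(X[g,t]\big)<\delta\quad\text{for all }(g,t)\in\D.
\]
\end{proposition}

To solve these inequalities, consider a partitioned matrix $\left(\begin{smallmatrix}A&Z\\ C&B\end{smallmatrix}\right)$ such that $\delta$ is not a singular value of $C$. Define
\begin{equation}\label{eqn:MPQ}
\begin{gathered}
M:=A(C'C-\delta^2I)^{-1}C'B,\\
P:=\delta\big(I+A(C'C-\delta^2I)^{-1}A'\big),\qquad Q:=\delta\big(I+B'(CC'-\delta^2I)^{-1}B\big).
\end{gathered}
\end{equation}
Given $u\in(-1,1)^{\D}$, visit the cells of $\D$ in increasing order of $t-g$. At the cell $(g,t)$, partition $X[g,t]$ with $Z=X_{gt}$ and $C=X[g+1,t-1]$, so that $M,P,Q$ are scalars, and set
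\begin{align}\label{eqn:recursion}
X_{gt}:=M+u_{gt}\sqrt{PQ}.
\end{align}
Let $\tau_\delta(u)\in\mathbb{R}^{\D}$ be the vector of effects that results from \eqref{eqn:att}. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:stag}--\ref{ass:iid} hold. Let $w\ne0$ and $\D=\D(w)$.
\begin{enumerate}[(i)]
\item $\Theta_\delta(w)$ is empty if and only if $\delta\le\dl$.
\item If $\dl<\delta<\du(\D)$, then $\tau_\delta$ is well defined and is a homeomorphism from $(-1,1)^{\D}$ onto $\I_\delta(\D)$. This set is bounded, and
\[
\Theta_\delta(w)=\Big\{\sum_{(g,t)\in\D}w(g,t)\,\tau_\delta(u)(g,t):u\in(-1,1)^{\D}\Big\}
\]
is a bounded open interval.
\item If $\delta>\max\{\dl,\du(\D)\}$, then $\Theta_\delta(w)$ contains every real number of sufficiently large absolute value.
\end{enumerate}
\end{theorem}

The inequality in Assumption \ref{ass:approx} is strict, so $\I_\delta=\bigcup_{\delta'<\delta}\I_{\delta'}$. At the one remaining value $\delta=\du(\D)>\dl$, the identified set is therefore the increasing union of the intervals in part (ii). It may or may not be bounded. In the baseline case it is bounded if $a=b=0$ and unbounded if $ab\ne0$.

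We next connect Theorem \ref{thm:main} to CT. Their two rank conditions for the cell $(g,t)$ are:
\begin{enumerate}[(R1)]
\item the matrix with rows $\Delta F_s'$, $2\le s<g$, has rank $R$;
\item the matrix with rows $(1,\E[\lambda\mid G=g']')$, for $g'\in\G$ with $g'>t$, has rank $R+1$.
\end{enumerate}

\begin{corollary}\label{cor:exact}
Suppose that Assumptions \ref{ass:stag}--\ref{ass:iid} and the exact model hold with $R\ge1$. Let $(g,t)\in\Sc$.
\begin{enumerate}[(i)]
\item If (R1) and (R2) hold, then $\kappa(g,t)>0$. For $0<\delta<\kappa(g,t)$, the identified set for $ATT(g,t)$ is an interval that contains the true value and has length $O(\delta)$ as $\delta\downarrow0$. In particular, $ATT(g,t)$ is point identified in the exact model.
\item If (R1) or (R2) fails, then $\Theta_\delta(w)$ is unbounded above and below for every $\delta>0$ and every $w$ with $w(g,t)\ne0$.
\end{enumerate}
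\end{corollary}

Part (i) contains the identification claim in Theorem 1 of CT. Part (ii) shows that their range of groups and periods cannot be enlarged by any result that is robust to weak omitted factors.

We now turn to computation. For $(g,t)\in\Sc$, partition $X[g,t]$ in a second way, with $C=X[t+1,g-1]$. The blocks $A,B,C$ are then known. The remaining block, denoted $Z_{gt}$, has its rows and columns between $g$ and $t$. Let $M_{gt},P_{gt},Q_{gt}$ be given by \eqref{eqn:MPQ} for this partition.

\begin{theorem}\label{thm:convex}
Suppose that Assumptions \ref{ass:stag}--\ref{ass:iid} hold. Let $\D$ be a nonempty lower set and let $\dl<\delta<\du(\D)$.
\begin{enumerate}[(i)]
\item $\I_\delta(\D)$ is convex if and only if $\delta\le\delta^c(\D)$.
\item If $\delta<\delta^c(\D)$, then $\I_\delta(\D)$ is described by the linear matrix inequalities
\begin{align}\label{eqn:lmi}
\begin{pmatrix}P_{gt}&Z_{gt}-M_{gt}\\ (Z_{gt}-M_{gt})'&Q_{gt}\end{pmatrix}\succ0,\qquad (g,t)\in\D.
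\end{align}
Hence the endpoints of $\Theta_\delta(w)$ are values of semidefinite programs whenever $\D(w)\subseteq\D$.
\item If $(g,t)\in\D$ and no group adopts in periods $g+1,\ldots,t$ (in particular, if $t=g$), then the identified set for $ATT(g,t)$ is the open interval with endpoints
\[
\E[Y_t-Y_{g-1}\mid G=g]-\E[Y_t-Y_{g-1}\mid G>t]-\frac{M_{gt}\iota}{c_g}\ \pm\ \frac{\sqrt{P_{gt}\,\iota'Q_{gt}\iota}}{c_g}.
\]
\end{enumerate}
\end{theorem}

Nonconvexity of the joint set does not by itself rule out an efficient way to compute the endpoints. The next result does, unless $\mathsf{P}=\mathsf{NP}$.

\begin{theorem}\label{thm:hard}
Consider the following problem. The input consists of $R$ and rational values of the group probabilities, the group means of the observed outcomes, $\delta$, $w$, and a number $q$, such that $\dl<\delta<\du(\D(w))$. The question is whether $\sup\Theta_\delta(w)>q$. This problem is NP-hard in each of two special cases:
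\begin{enumerate}[(a)]
\item $R=1$, and the weights are nonnegative and sum to one;
\item $w'ATT$ is a single effect $ATT(g,t)$, and $R$ is part of the input.
\end{enumerate}
\end{theorem}

Hardness here refers to growth in the number of periods. In a short panel, \eqref{eqn:recursion} gives a smooth optimization problem over a cube of small dimension. We do not settle the complexity of a single effect when $R$ is fixed.

\subsection{Additional Discussion}

\begin{remark}[Omitted Factors]
Suppose that the exact model holds with any number of factors, and that the $(R+1)$th eigenvalue of the variance of the differenced common component is below $\delta^2$. Taking expectations given $G$ can only lower this variance, so $\sigma_{R+1}(X)<\delta$ and our bounds apply. They remain sharp in this smaller class of models. Indeed, the process in the proof of Proposition \ref{prop:reduce} can be written with $\T-1$ factors and loadings $\E[\Delta Y(0)\mid G]$.
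\end{remark}

\begin{remark}[Choosing the Number of Factors]
Index the thresholds by $R$. Since $X[s+1,s-1]$ is a submatrix of $X[s+1,s]$, we have $\du_R(\D)\le\dl_{R-1}$. The intervals $(\dl_R,\du_R(\D))$ for different $R$ are therefore disjoint. For a given $\delta$, at most one $R$ falls under Theorem \ref{thm:main}(ii).
\end{remark}

\begin{remark}[Fragile Point Identification]
The exact model can identify an effect even when (R2) fails. Let $R=1$ and $\Gb=\{3,4,5\}$, let $X_{32}=1$, and let all other known entries be zero. Rank one forces rows $4$ and $5$ to vanish, so $ATT(4,4)$ is identified. But $\kappa(4,4)=0$, so its identified set is unbounded for every $\delta>0$.
\end{remark}

\begin{remark}[Other Scalings]
One can replace $\delta^2I$ in Assumption \ref{ass:approx} by $\delta^2LL'$, where $L$ is a known, invertible, lower triangular matrix. Then $X$ is replaced by $X(L')^{-1}$. The known entries keep their positions and the map to $ATT$ stays triangular. Theorem \ref{thm:main} and Theorem \ref{thm:convex}(i)--(ii) hold with the same proofs.
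\end{remark}

\subsection{Estimation}

Let $\widehat X(\tau)$ be the version of $X(\tau)$ computed from the sample group shares $\hat p_g$ and the sample group means. Let $\Sigma_g:=\Var(\Delta Y\mid G=g)$, with sample analogue $\widehat\Sigma_g$. Given the data, draw independent vectors $\zeta_0\sim\mathcal N(0,\mathrm{diag}(\hat p)-\hat p\hat p')$ and $\zeta_g\sim\mathcal N(0,\widehat\Sigma_g)$ for $g\in\G$. Let $\hat q$ be the $1-\alpha$ quantile of
\begin{align}\label{eqn:crit}
\delta\max_{g\in\G}\frac{\zeta_{0g}}{2\hat p_g}+\big\|[\zeta_g']_{g\in\G}\big\|,
\end{align}
where $[\zeta_g']_{g\in\G}$ has one row for each group. Our confidence set is
\[
\widehat\I:=\big\{\tau:\sigma_{R+1}(\widehat X(\tau))<\delta+\hat q/\sqrt n\big\}.
\]
This is the identified set of the empirical distribution at a slightly larger $\delta$, so Theorems \ref{thm:main} and \ref{thm:convex} show how to compute it.

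\begin{assumption}\label{ass:moments}
For a fixed constant $K$, $\min_gp_g\ge1/K$, $\E\|\Delta Y\|^4\le K$, and $\mathrm{tr}(\Sigma_\infty)\ge1/K$.
\end{assumption}

\begin{theorem}\label{thm:inference}
Fix $\delta\ge0$ and $\alpha\in(0,1)$. Uniformly over distributions that satisfy Assumptions \ref{ass:iid} and \ref{ass:moments}:
\begin{enumerate}[(i)]
\item with asymptotic probability at least $1-\alpha$, $\widehat\I$ contains every $\tau$ with $\sigma_{R+1}(X(\tau))\le\delta$, and hence contains $\I_\delta$;
\item $\widehat\I\subseteq\I_{\delta+r_n}$ with probability tending to one, for some $r_n=O_p(n^{-1/2})$.
\end{enumerate}
\end{theorem}

Coverage holds simultaneously for all weights $w$, and the case $\delta=0$ covers the exact model. The set can be conservative, but by part (ii) the cost is at most that of raising $\delta$ by order $n^{-1/2}$.

\section{Numerical Example}

Let $R=1$, $\T=5$, and $\Gb=\{3,4,5\}$, and suppose that
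\[
X=\begin{pmatrix}3&?&?&?\\ 2&3&?&?\\ 0&2&3&?\end{pmatrix}.
\]
The block $X[4,3]$ has singular values $4$ and $1$. Hence $\dl=1$, and the exact model with one factor is refuted. Also $\kappa(3,3)=\kappa(4,4)=2$ and $\kappa(3,4)=\kappa(5,5)=0$. For $1<\delta<2$, the recursion shows that $X_{33}$ and $X_{44}$ each range over the interval with endpoints
\[
\frac{18\pm\sqrt{(13-\delta^2)(\delta^2-1)(16-\delta^2)}}{4-\delta^2}.
\]
The interval shrinks to the point $6$ as $\delta\downarrow1$, and its length diverges as $\delta\uparrow2$.

In the same range of $\delta$, $ATT(3,4)$ also has finite bounds. Yet the two groups untreated in period $4$ have the same trend before period $3$, so the first stage of CT for this cell is singular. The information comes from chaining the two on-impact comparisons. The joint identified set for $ATT(3,3)$, $ATT(4,4)$, and $ATT(3,4)$ is not convex. Every parameter that puts weight on period $5$ has an unbounded identified set.

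\section{Conclusion}

Variation in treatment timing remains informative when the interactive fixed effects model is only an approximation. A compatible model gives finite bounds if, at each relevant adoption date, the later adopters display $R$ pre-treatment factors that are stronger than anything the model omits. If the $R$th factor is weaker at even one such date, no finite bound exists. Since $\dl$ and $\du$ are identified, an application can report them, together with the sharp bounds for the values of $\delta$ between them.

\appendix
\section{Theoretical Results}

We use three standard facts. Passing to a submatrix cannot increase any $\sigma_k$. The inequality $|\sigma_k(H+E)-\sigma_k(H)|\le\|E\|$ holds. Finally, $\sigma_{R+1}(H)<\delta$ if and only if $H=L+E$ with $\mathrm{Rank}(L)\le R$ and $\|E\|<\delta$.

For a symmetric matrix $S$, let $\nu(S)$ be the number of nonpositive eigenvalues. For any matrix $H$, let $N(H)$ be the number of singular values that are at least $\delta$, and put
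\[
J(H):=\begin{pmatrix}\delta I&H\\ H'&\delta I\end{pmatrix}.
\]
The eigenvalues of $J(H)$ are $\delta\pm\sigma_j(H)$, together with copies of $\delta$. Hence $N(H)=\nu(J(H))$. Note also that $\sigma_{R+1}(H)<\delta$ if and only if $N(H)\le R$.

\begin{lemma}\label{lem:schur}
Let $H=\left(\begin{smallmatrix}A&Z\\ C&B\end{smallmatrix}\right)$, where $\delta$ is not a singular value of $C$. Then
\[
N(H)=N(C)+\nu\begin{pmatrix}P&Z-M\\ (Z-M)'&Q\end{pmatrix},
\]
and $N\left(\begin{smallmatrix}A\\ C\end{smallmatrix}\right)=N(C)+\nu(P)$ and $N(C\ \,B)=N(C)+\nu(Q)$.
\end{lemma}
\begin{proof}
Direct multiplication shows that
\[
J(C)^{-1}=\begin{pmatrix}-\delta(CC'-\delta^2I)^{-1}&C(C'C-\delta^2I)^{-1}\\ (C'C-\delta^2I)^{-1}C'&-\delta(C'C-\delta^2I)^{-1}\end{pmatrix}.
\]
With $\tilde A:=(0\ \,A)$ and $\tilde B:=(B'\ \,0)$, it follows that
\begin{align}\label{eqn:schur}
P=\delta I-\tilde AJ(C)^{-1}\tilde A',\quad Q=\delta I-\tilde BJ(C)^{-1}\tilde B',\quad M=\tilde AJ(C)^{-1}\tilde B'.
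\end{align}
The three matrices inside $\nu(\cdot)$ in the statement are therefore the Schur complements of $J(C)$ in $J(H)$, $J\left(\begin{smallmatrix}A\\ C\end{smallmatrix}\right)$, and $J(C\ \,B)$. The inertia of a symmetric matrix is the sum of the inertias of a nonsingular principal submatrix and of its Schur complement \citep{hay}. This proves the three identities.
\end{proof}

\begin{lemma}\label{lem:step}
Let $Z$ be a scalar. If $\sigma_{R+1}\left(\begin{smallmatrix}A\\ C\end{smallmatrix}\right)<\delta$ and $\sigma_{R+1}(C\ \,B)<\delta$, then $\sigma_{R+1}\left(\begin{smallmatrix}A&Z\\ C&B\end{smallmatrix}\right)<\delta$ for some value of $Z$.
\end{lemma}
\begin{proof}
After lowering $\delta$ slightly, we may assume that it is not a singular value of $C$. Apply Lemma \ref{lem:schur}. If $P,Q>0$, take $Z=M$, which gives $N(H)=N(C)\le R$. Otherwise, the last two identities imply $N(C)+1\le R$. Take $Z$ with $(Z-M)^2>PQ$. The $2\times2$ matrix then has negative determinant, so $N(H)=N(C)+1\le R$.
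\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:reduce}}]
Let $m_g$, $m_{>g}$, and $m_{\ge g}$ be the means of $\Delta Y(0)$ given $G=g$, $G>g$, and $G\ge g$. Row $g$ of $X$ is $X_g'$, where $X_g=c_g(m_g-m_{>g})$. By the law of total variance,
\[
\P(G\ge g)\Var(m_G\mid G\ge g)=\P(G>g)\Var(m_G\mid G>g)+X_gX_g'.
\]
Summing over $g\in\Gb$ gives $\Var(m_G)=X'X$. Next, $m_{\ge g}=m_{>g}+h_gX_g/c_g$, and iterating yields
\begin{align}\label{eqn:invert}
m_g-m_\infty=\frac{X_g}{c_g}+\sum_{g'\in\Gb,\,g'>g}\frac{h_{g'}X_{g'}}{c_{g'}}.
\end{align}
By no anticipation, $ATT(g,t)$ equals $\E[Y_t-Y_{g-1}\mid G=g]$ minus the sum of the entries of $m_g$ for periods $g,\ldots,t$. This gives \eqref{eqn:att}. The unknown entries in \eqref{eqn:att} all precede $(g,t)$, and $X_{gt}$ has coefficient $-1/c_g$. The map is thus triangular with nonzero diagonal, and it is a bijection on each lower set.

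Suppose that Assumption \ref{ass:approx} holds. Let $\Delta F$ be the matrix with rows $\Delta F_t'$. For every unit vector $v$ with $v'\Delta F=0$, we have $\|Xv\|^2=\Var(v'\E[\Delta e\mid G])<\delta^2$. The condition $v'\Delta F=0$ defines a subspace of codimension at most $R$, so $\sigma_{R+1}(X)<\delta$ by the Courant--Fischer theorem.

Conversely, suppose that $\sigma_{R+1}(X(\tau))<\delta$. Put $Y_t(0):=Y_t-\tau(G,t)$ for $t\ge G$ and $Y_t(0):=Y_t$ for $t<G$. Put $Y_t(G):=Y_t$, and $Y_t(g):=Y_t(0)$ for $g\ne G$. This process reproduces the data, satisfies no anticipation, and has $ATT=\tau$. Let $V$ contain $R$ leading orthonormal eigenvectors of $X(\tau)'X(\tau)$. Set $\Delta F=V$, $F_1=0$, $\lambda=V'm_G$, $\theta_t=0$, and $\eta=0$, and define $e$ by \eqref{eqn:ife}. Then
\[
\Var(\E[\Delta e\mid G])=(I-VV')X(\tau)'X(\tau)(I-VV')\prec\delta^2I.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:joint}}]
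Necessity of all the inequalities follows by passing to submatrices. Conversely, let $\delta>\dl$, and suppose that the inequalities hold on a lower set $\D\ne\Sc$, possibly empty. Choose $(g,t)\notin\D$ with $t-g$ minimal, so that $\D\cup\{(g,t)\}$ is a lower set. Each of $X[g+1,t]$ and $X[g,t-1]$ is either a submatrix of some $X[s+1,s]$ or equal to $X[g',t']$ for some $(g',t')\in\D$. Both therefore have $\sigma_{R+1}<\delta$. Lemma \ref{lem:step} supplies a value of $X_{gt}$ with $\sigma_{R+1}(X[g,t])<\delta$. Repeating this step fills all of $\Sc$. The last step gives $\sigma_{R+1}(X)<\delta$, and Proposition \ref{prop:reduce} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Part (i) is contained in Proposition \ref{prop:joint}.

\emph{Part (ii).} Suppose that the inequalities of Proposition \ref{prop:joint} hold at the cells visited before $(g,t)$. Then $N(X[g,t-1])\le R$ and $N(X[g+1,t])\le R$. The block $C=X[g+1,t-1]$ is a submatrix of these, and it contains $X[g+1,g-1]$. Since $(g,g)\in\D$,
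\begin{align}\label{eqn:gap}
\sigma_R(C)\ge\kappa(g,g)>\delta>\sigma_{R+1}(C).
\end{align}
Lemma \ref{lem:schur} applies with $N(C)=R$. It shows that $P,Q>0$, and that $\sigma_{R+1}(X[g,t])<\delta$ if and only if $|X_{gt}-M|<\sqrt{PQ}$. By induction, \eqref{eqn:recursion} is a bijection from $(-1,1)^{\D}$ onto $\I_\delta(\D)$. It is continuous, and so is its inverse $u_{gt}=(X_{gt}-M)/\sqrt{PQ}$.

For boundedness, write $X[g,t]=L+E$ with $\mathrm{Rank}(L)\le R$ and $\|E\|<\delta$. If $R=0$, then $|X_{gt}|<\delta$. Otherwise, partition $L$ like $X[g,t]$. By \eqref{eqn:gap}, $\sigma_R(L_C)\ge\kappa(g,g)-\delta>0$. Thus $L_C$ has the same rank as $L$, and $L_Z=L_AL_C^{+}L_B$, where $+$ denotes the Moore--Penrose inverse. Hence
\[
|X_{gt}|\le\delta+\frac{(\|A\|+\delta)(\|B\|+\delta)}{\kappa(g,g)-\delta}.
\]
The entries of $A$ and $B$ are known or were visited earlier, so $\I_\delta(\D)$ is bounded by induction. It is also open and connected. Its image under a nonzero linear functional is therefore a bounded open interval.

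\emph{Part (iii).} Choose $(s,s)\in\D$ with $\kappa(s,s)<\delta$. Take any $\tau\in\I_\delta$ and partition the whole matrix as $X(\tau)=\left(\begin{smallmatrix}A&Z\\ C&B\end{smallmatrix}\right)$ with $C=X[s+1,s-1]$. The block $Z$ consists of the cells with $g\le s\le t$, and all of its entries are unknown. We vary $Z$ and hold $A,B,C$ fixed.

The parameter then equals a constant plus $\mathrm{tr}(W'Z)$ for some matrix $W$. Because $(s,s)\in\D(w)$, the weight $w$ is nonzero on some cell of $Z$. Among such cells, take $(g,t)$ with $t-g$ maximal. Every cell that it precedes also belongs to $Z$. By \eqref{eqn:att}, $W_{gt}=-w(g,t)/c_g$, so $W\ne0$.

Lower $\delta$ slightly so that it still exceeds $\sigma_{R+1}(X(\tau))$ and $\kappa(s,s)$, and is not a singular value of $C$, $\left(\begin{smallmatrix}A\\ C\end{smallmatrix}\right)$, or $(C\ \,B)$. It suffices to prove the claim for this smaller value. Put $k:=R-N(C)\ge1$. By Lemma \ref{lem:schur} and its proof, $P$ and $Q$ are nonsingular and $\nu(P),\nu(Q)\le k$.

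Write $P=SD_PS'$ and $Q=TD_QT'$. Here $S,T$ are invertible, and $D_P,D_Q$ are diagonal with entries $\pm1$, the negative entries coming first. The columns of $S$ can be any suitably ordered orthonormal basis for the quadratic form $P^{-1}$. Up to scale, the first column $S_1$ can therefore be any $x$ for which $x'P^{-1}x$ has the sign of $(D_P)_{11}$. These vectors form a nonempty open set, and the same holds for the first column $T_1$ of $T$. A nonzero bilinear form cannot vanish on a product of nonempty open sets. We may thus assume that $S_1'WT_1\ne0$.

Let $k_0:=\max\{1,\min\{\nu(P),\nu(Q)\}\}$. For $|y|>1$, let $\Xi$ have $\Xi_{11}=y$, $\Xi_{jj}=2$ for $2\le j\le k_0$, and zeros elsewhere. Set $Z=M+S\Xi T'$. The block matrix in Lemma \ref{lem:schur} is congruent to $\left(\begin{smallmatrix}D_P&\Xi\\ \Xi'&D_Q\end{smallmatrix}\right)$. After a permutation, this is a direct sum of $k_0$ blocks of size two with negative determinant and of scalars $\pm1$. Its number of nonpositive eigenvalues is
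\[
k_0+\max\{\nu(P)-k_0,0\}+\max\{\nu(Q)-k_0,0\}=\max\{1,\nu(P),\nu(Q)\}\le k.
\]
Hence $N(X)\le R$ for every $|y|>1$. The parameter equals a constant plus $y\,S_1'WT_1$, which proves the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:convex}}]
\emph{Part (ii).} For $(g,t)\in\D$ and $C=X[t+1,g-1]$, we have $\sigma_{R+1}(C)\le\dl<\delta<\sigma_R(C)$. By Lemma \ref{lem:schur}, $N(X[g,t])\le R$ is equivalent to the inequality in \eqref{eqn:lmi} for this cell. Now apply Proposition \ref{prop:joint}.

\emph{Part (iii).} The predecessors of $(g,t)$ are the cells $(g,s)$ with $g\le s\le t$, and $\kappa(g,s)=\kappa(g,g)>\delta$ for each of them. So $Z_{gt}$ is a row of unknown entries and $P_{gt}$ is a scalar. The inequality for $(g,t)$ implies those for its predecessors, because they concern submatrices. Thus $Z_{gt}$ ranges over the ellipsoid
\[
(Z_{gt}-M_{gt})Q_{gt}^{-1}(Z_{gt}-M_{gt})'<P_{gt}.
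\]
It follows that $Z_{gt}\iota$ ranges over the interval with endpoints $M_{gt}\iota\pm(P_{gt}\,\iota'Q_{gt}\iota)^{1/2}$. The events $G>g$ and $G>t$ coincide. By the definition of $X$, $ATT(g,t)$ is therefore the stated difference-in-differences minus $Z_{gt}\iota/c_g$.

\emph{Part (i).} For $\delta<\delta^c(\D)$, convexity follows from part (ii). For $\delta=\delta^c(\D)$, the set is an increasing union of convex sets.

Now suppose that $\kappa(g,t)<\delta$ for some $(g,t)\in\D$, and that $\I_\delta(\D)$ is convex. Projections preserve convexity, so we may take $\D$ to be the set of predecessors of $(g,t)$. Write
\[
X[g,t]=\begin{pmatrix}a'&x\\ C^*&b\end{pmatrix},\qquad C^*=X[g+1,t-1],
\]
and fix $C^*$ at its value at some point of $\I_\delta(\D)$. By \eqref{eqn:gap}, $J^*:=J(C^*)$ is nonsingular and has exactly $R$ negative eigenvalues. Let $\Omega:=(J^*)^{-1}$, $\tilde a:=(0',a')'$, and $\tilde b:=(b',0')'$. By \eqref{eqn:schur},
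\[
P=\delta-\tilde a'\Omega\tilde a,\qquad Q=\delta-\tilde b'\Omega\tilde b,\qquad M=\tilde a'\Omega\tilde b.
\]
The slice of $\I_\delta(\D)$ with $C^*$ fixed is $\{P>0,\ Q>0,\ |x-M|<\sqrt{PQ}\}$. It is nonempty, bounded, and convex. Hence $M+\sqrt{PQ}$ is a concave function of the unknown entries of $a$ and $b$ on the set $\{P>0,\ Q>0\}$.

Because that set is nonempty and bounded, $P$ and $Q$ attain positive maxima $P^*$ and $Q^*$ over the unknown entries, at some $a^*$ and $b^*$. Perturb the unknown entries so that $\tilde a=\tilde a^*+v_1$ and $\tilde b=\tilde b^*+v_2$. Then $P=P^*-v_1'\Omega v_1$ and $Q=Q^*-v_2'\Omega v_2$. With $\rho:=(Q^*/P^*)^{1/4}$, the second-order term in the expansion of $M+\sqrt{PQ}$ is
\[
v_1'\Omega v_2-\frac{\rho^2}{2}v_1'\Omega v_1-\frac{1}{2\rho^2}v_2'\Omega v_2
=-\frac12(\rho v_1-\rho^{-1}v_2)'\Omega(\rho v_1-\rho^{-1}v_2).
\]
Concavity implies that $\Omega$ is positive semidefinite on the coordinate subspace $\mathcal F$ spanned by all such $v_1$ and $v_2$.

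The unknown entries of $a$ are in columns $g,\ldots,t-1$, and those of $b$ are in the rows between $g+1$ and $t$. The coordinates outside $\mathcal F$ are therefore the rows and columns of $C=X[t+1,g-1]$, and $J^*$ restricted to $\mathcal F^\perp$ is $J(C)$. Since $\kappa(g,t)<\delta$, we have $N(C)\le R-1$. So $J^*$ is positive definite on a subspace $\mathcal V\subseteq\mathcal F^\perp$ of codimension at most $R-1$ in $\mathcal F^\perp$. For $v\in\mathcal V$ and $\xi\in\mathcal F$,
\[
(v+\Omega\xi)'J^*(v+\Omega\xi)=v'J^*v+\xi'\Omega\xi\ge0.
\]
If $v+\Omega\xi=0$, then $v'J^*v=-v'\xi=0$, which forces $v=0$ and $\xi=0$. Thus $\mathcal V+\Omega\mathcal F$ has codimension at most $R-1$ in the whole space, and $J^*$ is positive semidefinite on it. This contradicts the fact that $J^*$ has $R$ negative eigenvalues.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:exact}}]
In the exact model, $X_{gt}=\ell_g'\Delta F_t$ with $\ell_g:=c_g(\E[\lambda\mid G=g]-\E[\lambda\mid G>g])$. In particular, $\dl=0$. The argument for \eqref{eqn:invert} shows that the vectors $\ell_{g'}$ with $t<g'<\infty$ have the same span as the vectors $\E[\lambda\mid G=g']-\E[\lambda\mid G=\infty]$. They therefore span $\mathbb{R}^R$ if and only if (R2) holds.

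If (R1) and (R2) hold, then $X[t+1,g-1]$ has rank $R$, so $\kappa:=\kappa(g,t)>0$. This matrix is a submatrix of $X[t'+1,g'-1]$ for every predecessor $(g',t')$. Hence $\delta^c=\kappa$ for the set of predecessors, and Theorem \ref{thm:convex}(ii) applies when $\delta<\kappa$. From \eqref{eqn:MPQ},
\[
0\prec P_{gt}\preceq\delta\Big(1+\frac{\|A\|^2}{\kappa^2-\delta^2}\Big)I,\qquad
0\prec Q_{gt}\preceq\delta\Big(1+\frac{\|B\|^2}{\kappa^2-\delta^2}\Big)I.
\]
Then \eqref{eqn:lmi} gives $\|Z_{gt}-M_{gt}\|\le(\|P_{gt}\|\|Q_{gt}\|)^{1/2}=O(\delta)$. All unknown entries in \eqref{eqn:att} belong to $Z_{gt}$, so the interval has length $O(\delta)$. Any value compatible with the exact model lies in the interval for every $\delta>0$, so there is only one such value.

If (R1) fails, then $\kappa(g,g)=0$. If (R2) fails, then $\kappa(s,s)=0$, where $s$ is the last adoption date with $s\le t$. In either case $\du(\D(w))=0$, and Theorem \ref{thm:main}(iii) applies.
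\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:inference}}]
Let $\mu_g:=\E[\Delta Y\mid G=g]$, with sample analogue $\hat\mu_g$. We work on the event that every group appears in the sample, whose probability tends to one uniformly. Define
\[
\rho_n:=\max_g\sqrt{\hat p_g/p_g},\qquad \tilde\rho_n:=\max_g\sqrt{p_g/\hat p_g},\qquad
\varepsilon_n:=\big\|[\sqrt{\hat p_g}(\hat\mu_g-\mu_g)']_{g\in\G}\big\|.
\]
Let $\widetilde X(\tau)$ be computed from the sample shares and the population means. A variance is a minimum of weighted sums of squares. The first identity of Proposition \ref{prop:reduce} therefore gives
\[
\tilde\rho_n^{-2}X(\tau)'X(\tau)\preceq\widetilde X(\tau)'\widetilde X(\tau)\preceq\rho_n^2X(\tau)'X(\tau),\qquad
\|\widehat X(\tau)-\widetilde X(\tau)\|\le\varepsilon_n.
\]
Consequently, for all $\tau$,
\begin{align}
\sigma_{R+1}(\widehat X(\tau))&\le\rho_n\sigma_{R+1}(X(\tau))+\varepsilon_n,\label{eqn:up}\\
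\sigma_{R+1}(X(\tau))&\le\tilde\rho_n\big(\sigma_{R+1}(\widehat X(\tau))+\varepsilon_n\big).\label{eqn:down}
\end{align}
By \eqref{eqn:up}, the coverage in part (i) holds whenever $\xi_n:=\sqrt n\{\delta(\rho_n-1)+\varepsilon_n\}<\hat q$.

Take any sequence of distributions satisfying the assumptions, and pass to a subsequence along which $p$ and every $\Sigma_g$ converge. By the Lyapunov central limit theorem, $\xi_n$ converges in distribution to \eqref{eqn:crit} evaluated at the limiting values. The two terms in that limit are independent, and the second is the norm of a nonzero Gaussian matrix. The limit therefore has a continuous distribution function $\Phi$.

The estimators $\hat p$ and $\widehat\Sigma_g$ converge in probability to the same limiting values. So the conditional distribution function $\widehat\Phi$ of \eqref{eqn:crit} converges uniformly to $\Phi$ in probability. It follows that
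\[
\P(\xi_n<\hat q)\ge\P(\widehat\Phi(\xi_n)<1-\alpha)\to1-\alpha.
\]
As the sequence was arbitrary, part (i) follows. Part (ii) follows from \eqref{eqn:down}, because $\tilde\rho_n-1$, $\varepsilon_n$, and $\hat q/\sqrt n$ are uniformly $O_p(n^{-1/2})$.
\end{proof}

\section{Additional Details about Computational Complexity}

This appendix proves Theorem \ref{thm:hard}. We reduce from the NP-hard problem of deciding whether a simple graph has a cut with at least a given number of edges \citep{gjs}. Let the graph have $V$ vertices, edge set $\mathcal E$, and maximum cut size $\mathrm{mc}$. By adding isolated vertices, we may assume that $V$ exceeds any fixed constant. Set $\delta:=V^{-4}$.

\paragraph{The design}
Let $1\le R,m\le2V$. Let $U_1,\ldots,U_{m+1}$ be invertible, upper triangular, rational $R\times R$ matrices with bit size polynomial in $V$. Let $\gamma$ be a large integer. We write $O^*(x)$ for a quantity bounded by $2^{V^c}x$, where $c$ is an absolute constant. We take $\gamma=2^{V^{c'}}$, with the constant $c'$ so large that every term $O^*(1/\gamma)$ below is smaller than $V^{-12}$. The constants in $O(\cdot)$ are absolute.

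Set $\T=(m+2)R+1$, $\Gb=\{R+2,\ldots,\T\}$, and $h_g=16/25$ for all $g\in\Gb$. Then $c_g=(12/25)(3/5)^{g-R-2}$ is rational. Call the dates $jR+2,\ldots,(j+1)R+1$ block $j$. The matrix $X$ has blocks $X^{jk}$ for $1\le j\le m+1$ and $0\le k\le m+1$. Its known entries are the blocks with $k<j$ and the entries below the diagonal of each $X^{jj}$. We prescribe
\[
X^{j,j-1}=\gamma U_j\quad(1\le j\le m+1),\qquad X^{j+1,j-1}=I\quad(1\le j\le m),
\]
and set all other known entries to zero. Equation \eqref{eqn:invert}, with $m_\infty=0$ and zeros in place of the unknown entries, yields rational group means with these known entries. The whole input has polynomial bit size.

For $R\times R$ matrices $E_1,\ldots,E_m$ and $1\le j\le k\le m$, define
\[
\Pi^{jk}:=U_j(I-E_j)^{-1}U_{j+1}(I-E_{j+1})^{-1}\cdots U_k(I-E_k)^{-1}U_{k+1}.
\]

\begin{lemma}\label{lem:chain}
\begin{enumerate}[(i)]
\item If $\sigma_{R+1}(X)<\delta$, then there are upper triangular $E_j$, with $\|E_j\|\le1/2$ and diagonal entries in $[-\delta,\delta]$, such that $\gamma^{-(k-j+2)}X^{jk}=\Pi^{jk}+O^*(1/\gamma)$ for $1\le j\le k\le m$.
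\item If the $E_j$ are diagonal and $\|E_j\|\le\delta-\delta^2$, then the unknown entries can be chosen so that $\sigma_{R+1}(X)<\delta$ and $\gamma^{-(k-j+2)}X^{jk}=\Pi^{jk}$ for $1\le j\le k\le m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $X=L+E$ with $\mathrm{Rank}(L)\le R$ and $\|E\|<\delta$, and put $E_j:=E^{j+1,j-1}$. The block $L^{j+1,j-1}=I-E_j$ is invertible. Since $L$ has rank at most $R$,
\[
L^{jk}=L^{j,j-1}(I-E_j)^{-1}L^{j+1,k}.
\]
Iterating this identity and using $L^{j,j-1}=\gamma\{U_j+O^*(1/\gamma)\}$ gives the expansion in the statement.

It remains to make $E_j$ upper triangular. The block $X^{jj}$ is upper triangular, so the case $k=j$ shows that $(I-E_j)^{-1}$ is within $O^*(1/\gamma)$ of an upper triangular matrix. The same is then true of its inverse $I-E_j$. Setting the entries of $E_j$ below the diagonal to zero therefore changes each $\Pi^{jk}$ by $O^*(1/\gamma)$ and leaves $\|E_j\|\le1/2$.

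(ii) Put $\Psi_0:=I$, $\Psi_k:=\gamma\Psi_{k-1}(I-E_k)^{-1}U_{k+1}$ for $1\le k\le m$, and $\Psi_{m+1}:=0$. Define $L^{jk}:=\gamma U_j\Psi_{j-1}^{-1}\Psi_k$. Then $L$ has rank $R$, and all of its blocks are upper triangular. Moreover,
\[
L^{j,j-1}=\gamma U_j,\qquad L^{j+1,j-1}=I-E_j,\qquad L^{jk}=\gamma^{k-j+2}\Pi^{jk}\quad(j\le k\le m),
\]
and $L^{jk}=O^*(1/\gamma)$ for $k\le j-3$. Let $X$ agree with $L$ on the unknown entries. Then $\|X-L\|\le\max_j\|E_j\|+O^*(1/\gamma)<\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hard}}]
Lemma \ref{lem:chain}(ii) shows that $\dl<\delta$. If $s$ is in block $j$ with $1\le j\le m$, then $X[s+1,s-1]$ contains $X^{j+1,j-1}=I$, so $\kappa(s,s)\ge1>\delta$. The weights below involve only blocks $1,\ldots,m$. Hence $\dl<\delta<\du(\D(w))$, as required.

To each diagonal entry $e$ of some $E_j$, associate $y:=1/(1-e)$ and $z:=(y-1)/\delta$. In Lemma \ref{lem:chain}(i), every such $z$ satisfies $|z|\le1+O(\delta)$. By Lemma \ref{lem:chain}(ii), every pattern of values $z=\pm1$ is attained up to $O(\delta)$.

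\emph{Case (a).} Take $R=1$, $m=2V-1$, and $U_j=-1$. Then $\Pi^{jk}=(-1)^{k-j}\prod_{s=j}^ky_s$. Label the vertices by the odd numbers $1,3,\ldots,m$. For an edge with endpoints $j<k$,
\[
\Pi^{jk}+\Pi^{j+1,k}+\Pi^{j,k-1}+\Pi^{j+1,k-1}=(y_j-1)(y_k-1)\prod_{j<s<k}y_s=\delta^2\{z_jz_k+O(V\delta)\}.
\]
For each edge and each of these four index pairs $(j',k')$, put the positive weight $c_{j'+2}\,\gamma^{-(k'-j'+2)}$ on $ATT(j'+2,k'+2)$. In the formula \eqref{eqn:att} for this effect, every entry of $X$ other than $X^{j'k'}$ is $O^*(\gamma^{k'-j'+1})$. So, for a rational constant $q_0$ computable from the input,
\[
w'ATT=q_0-\delta^2\Big\{\sum_{\{j,k\}\in\mathcal E}z_jz_k+O(1/V)\Big\}.
\]
The sum is affine in each $z_j$, so its minimum over $[-1,1]^V$ is attained at a vertex of the cube and equals $|\mathcal E|-2\,\mathrm{mc}$. Therefore
\[
\sup\Theta_\delta(w)=q_0+\delta^2\{2\,\mathrm{mc}-|\mathcal E|+O(1/V)\}.
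\]
Rescaling makes the weights sum to one.

\emph{Case (b).} Take $R=2V$ and $m=2$. Let $g$ be the first date of block $1$ and $t$ the last date of block $2$. In \eqref{eqn:att}, the block $X^{12}$ enters through $-\omega'X^{12}\iota$, where $\omega$ has the positive entries $1/c_g$ and $h_{g'}/c_{g'}$. All other entries of $X$ that appear are $O^*(\gamma^2)$. So, for a computable rational $q_0$,
\[
ATT(g,t)=q_0-\gamma^3\{\omega'\Pi^{12}\iota+O^*(1/\gamma)\}.
\]
Let $\mathcal L$ be the Laplacian of the graph, $\epsilon:=V^{-12}$, and $D:=\mathrm{diag}(\epsilon,\epsilon^2,\ldots,\epsilon^R)$. Choose
\[
H:=\begin{pmatrix}\epsilon I&-\mathcal L\\ 0&\epsilon I\end{pmatrix},\qquad
U_1:=\mathrm{diag}(\omega)^{-1}D^{-1},\qquad U_2:=DHD^{-1},\qquad U_3:=D.
\]
Then $\omega'\Pi^{12}\iota=\iota'[D^{-1}(I-E_1)^{-1}D]\,H\,[D^{-1}(I-E_2)^{-1}D]\iota$. Each bracketed matrix is upper triangular. Its diagonal entries are the numbers $y$, and its other entries are at most $2\epsilon$ in absolute value.

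Let $z$ collect the values associated with the first $V$ diagonal entries of $E_1$, and $\tilde z$ those associated with the last $V$ diagonal entries of $E_2$. Using $\mathcal L\iota=0$,
\[
\omega'\Pi^{12}\iota=-(\iota+\delta z)'\mathcal L(\iota+\delta\tilde z)+O(V^3\epsilon)=-\delta^2\{z'\mathcal L\tilde z+O(1/V)\}.
\]
The matrix $\mathcal L$ is positive semidefinite. By the Cauchy--Schwarz inequality and convexity, the maximum of $z'\mathcal L\tilde z$ over $z,\tilde z\in[-1,1]^V$ is attained with $z=\tilde z\in\{-1,1\}^V$, and it equals $4\,\mathrm{mc}$. The upper endpoint of the identified set is therefore $q_0+\gamma^3\delta^2\{4\,\mathrm{mc}+O(1/V)\}$.

In both cases, for large $V$, one comparison of the upper endpoint with a rational number of polynomial bit size decides whether $\mathrm{mc}$ reaches a given integer. This proves the theorem.
\end{proof}

\end{document}
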